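\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[bookmarks=false]{hyperref}

\numberwithin{equation}{section}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{prop*}{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\M}{\mathbb{M}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\ee}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\dist}{\operatorname{dist}}
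\newcommand{\ot}{\mathbin{\overline{\otimes}}}
\newcommand{\twoone}{II$_1$ }

\begin{document}

\title{Generating ultrapowers by two abelian subalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the ultrapower $R^\omega$ of the hyperfinite \twoone factor is generated by two abelian subalgebras. More precisely, every separable McDuff factor has two masas whose unitaries, multiplied a universally bounded number of times, are dense in its unitary group. It also has two hyperfinite subfactors for which products of length two are already dense. The same method shows that $\B(\ell^2)$ and the Calkin algebra are generated as algebras by two masas. In contrast, matrix ultraproducts and $L(\F_\infty)^\omega$ are not generated by countably many abelian subalgebras.
\end{abstract}

\maketitle

\section{Introduction}

A von Neumann algebra with separable predual is singly generated exactly when it is generated by two abelian subalgebras (see \cite{She09}), and a proof that this always happens has recently been announced in \cite{OAI26}. The formulation with abelian subalgebras remains meaningful without separability. It fails for the factor of a free group on uncountably many generators, since all its masas are separable \cite{Pop83}. For tracial ultrapowers there is no such obstruction, because their masas are nonseparable \cite{Pop81}. On the other hand, ultrapowers are indecomposable in several ways: for instance, they are prime and have no Cartan subalgebra (see \cite{Pop83,FGL06}). This leaves the following case of the generator problem: \emph{is $R^\omega$ generated by two abelian subalgebras?} We believe that the question goes back to Fang, Ge and Li \cite{FGL06}, though we have not been able to verify this attribution. We know of no earlier answer, even with two replaced by a larger finite number.

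Our main result gives a positive answer, with a universal bound on the length of the words that are needed. Recall that a separable \twoone factor $M$ is \emph{McDuff} if $M\cong M\ot R$.

\begin{main}\label{thm-A}
There is $L\in\N$ such that every separable McDuff factor $M$ contains masas $A,B$ for which $(\cU(A)\cU(B))^L$ is $\|\cdot\|_2$-dense in $\cU(M)$. Consequently
\[
\cU(M^\omega)=\big(\cU(A^\omega)\,\cU(B^\omega)\big)^L
\]
for every free ultrafilter $\omega$ on $\N$. In particular, $R^\omega$ is generated by two abelian subalgebras.
\end{main}

If abelian subalgebras are replaced by hyperfinite ones, words of length two are enough.

\begin{main}\label{thm-B}
Every separable McDuff factor $M$ contains hyperfinite \twoone subfactors $R_0,R_1$ such that $\cU(R_0)\cU(R_1)$ is $\|\cdot\|_2$-dense in $\cU(M)$. Consequently $\cU(M^\omega)=\cU(R_0^\omega)\,\cU(R_1^\omega)$.
\end{main}

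The closest earlier notion is the thinness of Ge and Popa \cite{GP98} (see also \cite{Pop19}), which asks that the \emph{linear span} of $R_0R_1$ be dense. That condition puts no bound on the number of terms, so it does not by itself give information about the ultrapower. Theorem \ref{thm-B} uses a single term. It applies to $N\ot R$ for every separable \twoone factor $N$, whether or not $N$ embeds in $R^\omega$.

We also settle the question of generation by abelian subalgebras in the following cases.

\begin{enumerate}
\item Every separable tracial von Neumann algebra embeds in a separable \twoone factor without property Gamma whose ultrapowers are generated by two abelian subalgebras (Proposition \ref{prop-full}).
\item There are two masas which generate $\B(\ell^2)$ as an algebra, with no closure taken. The same is true of the Calkin algebra (Theorem \ref{thm-BH}).
\item Neither $L(\F_\infty)^\omega$ nor an ultraproduct of matrix algebras of sizes tending to infinity is generated by countably many abelian subalgebras (Theorem \ref{thm-negative}).
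\end{enumerate}

Item (3) shows that Theorem \ref{thm-A} is not a formal consequence of single generation. Indeed, $L(\F_\infty)$ is generated by two abelian subalgebras according to \cite{OAI26}, while its ultrapower is not. We do not use the results of \cite{OAI26}.

All the positive results come from one finite construction, proved in a more precise form as Proposition \ref{prop-insertion}. It puts any finite set of unitaries into a single double coset of two matrix algebras, up to an error of small rank. Moreover, both matrix algebras can be made to contain one that was chosen earlier.

\begin{prop*}
Let $E$ be a matrix algebra, $N$ a tracial von Neumann algebra, $F\subset\cU(E\otimes N)$ a finite set and $\ee>0$. For some $m$ there are matrix subalgebras $C_0,C_1\subset E\otimes N\otimes\M_m$, both containing $E$, such that for all $x,y\in F$ the unitary $x$ agrees with an element of $\cU(C_0)\,y\,\cU(C_1)$ outside a projection of trace less than $\ee$.
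\end{prop*}

The idea of the proof is as follows. Take a long random word in the alphabet $F$ and overwrite a random position with $x$. The law of the resulting word hardly depends on $x$, so the choice of $x$ can be absorbed by a permutation of the sample space. To keep $E$ inside both algebras we let each letter act on its own copy of $E$. This use of many copies is borrowed from the port-based teleportation of Ishizaka and Hiroshima \cite{IH08}. Iterating the construction gives Theorem \ref{thm-B}. For Theorem \ref{thm-A} we write the permutations as bounded products of elements of two abelian groups, in the spirit of Ab\'ert \cite{Abe02}. The negative results are a microstates count of the kind introduced by Voiculescu \cite{Voi96}.

The finite dimensional step, Lemma \ref{lem-matrix}, is related to the recent theorem of Nehoran, Slote and Yuen \cite{NSY26} that every unitary matrix can be approximately implemented with three calls to a diagonal operator on a larger space; see also Anshu and Nguyen \cite{AN26}, who parallelize unitaries using port-based teleportation. The theorem of \cite{NSY26} could replace Lemma \ref{lem-matrix} in the proof of item (2). It prescribes the initial state of the auxiliary space, however, and so describes only a corner of small trace. For Theorem \ref{thm-A} we need an approximation in the trace norm of the whole algebra.

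\section{Preliminaries}

Subalgebras are unital von Neumann subalgebras unless we say otherwise. We write $\cU(M)$ for the unitary group of $M$, $\M_m$ for the $m\times m$ complex matrices, and $\tr$ for their normalized trace. The letter $\omega$ denotes a free ultrafilter on $\N$. In a tracial von Neumann algebra $(M,\tau)$, distances and density refer to $\|x\|_2=\tau(x^*x)^{1/2}$ unless another norm is named.

\begin{defn}
Subalgebras $A_1,\ldots,A_k$ of $(M,\tau)$ are said to \emph{$\ell$-generate} $M$ if the products of $\ell$ elements of $\bigcup_i\cU(A_i)$ are dense in $\cU(M)$.
\end{defn}

A \emph{matrix subalgebra} is a subalgebra isomorphic to some $\M_m$. We will use three standard facts. If $E\subset M$ is a matrix subalgebra, then $M=E\otimes(E'\cap M)$. Matrix subalgebras of the same size in a \twoone factor are unitarily conjugate. If $M$ is generated by an increasing sequence of subalgebras $M_n$, then $\bigcup_n\cU(M_n)$ is dense in $\cU(M)$.

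\begin{lem}\label{lem-mcduff}
Let $M$ be a separable McDuff factor and $E\subset M$ a matrix subalgebra. Then $E'\cap M$ is McDuff. For every finite $F\subset\cU(M)$ and $\ee>0$ there is a subfactor $N\subset E'\cap M$ such that every element of $F$ is within $\ee$ of $\cU(E\otimes N)$, and $(E\otimes N)'\cap M$ contains a copy of $\M_m$ for every $m$.
\end{lem}

\begin{proof}
Write $M=M_0\ot R\ot R\ot\cdots$. After conjugating this decomposition by a unitary, we may assume that $E$ lies in the first copy of $R$. The first assertion follows. For the second, take $N=M_0\ot(E'\cap R)\ot R^{\ot j}$ with $j$ large.
\end{proof}

The remaining preliminaries are needed only in Section \ref{sec-negative}. A \emph{partition} is a finite family of projections with sum $1$. A \emph{$k$-partition} is a partition into $k$ projections, each of trace less than $2/k$. For a $d$-tuple $\bp$ of partitions in $M$, let $S(\bp)$ be the set of all elements
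\begin{equation}\label{eq-S}
\sum_{i=1}^d y_{i1}y_{i2}\cdots y_{id},
\end{equation}
where each $y_{ij}\in M$ is a contraction commuting with at least one of the $d$ partitions. As in \cite[Lemma 3.3]{GKPT24}, we will replace commutation in an ultraproduct by exact commutation with finite partitions having small atoms. The following simple version is enough here.

\begin{lem}\label{lem-lift}
Let $\bp$ be a $d$-tuple of $k$-partitions in a tracial ultraproduct $\prod_\omega M_n$. There are $d$-tuples $\bp_n$ of partitions in $M_n$, which are $k$-partitions for $\omega$-almost all $n$, such that every $z\in S(\bp)$ has a representative $(z_n)_n$ with $z_n\in S(\bp_n)$.
\end{lem}

\begin{proof}
For each partition $(p_s)_{s=1}^k$ in $\bp$, represent $\sum_s sp_s$ by self-adjoint elements. Their spectral projections give partitions $(p_{s,n})_s$ with $p_s=(p_{s,n})_n$. The strict inequalities on the traces hold for $\omega$-almost all $n$. If a contraction $y$ commutes with $(p_s)_s$ and is represented by contractions $y_n$, then it is also represented by the contractions $\sum_s p_{s,n}y_np_{s,n}$. Apply this to every $y_{ij}$ in \eqref{eq-S}.
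\end{proof}

We need two facts about Haar distributed random unitaries in $\M_m$. First, there is $c>0$ such that for all large $m$ and all $z\in\M_m$,
\begin{equation}\label{eq-ball}
\mathbb{P}\big(\|U-z\|_2<1/2\big)\le e^{-cm^2}.
\end{equation}
Indeed, if this ball contains a unitary $V$, then every unitary $U$ in it satisfies $\operatorname{Re}\tr(V^*U)>1/2$. The function $U\mapsto\operatorname{Re}\tr(V^*U)$ has mean zero and is $1$-Lipschitz for $\|\cdot\|_2$, so \eqref{eq-ball} follows from concentration of measure on the unitary group \cite[Chapter 5]{Mec19}. Second, independent Haar distributed unitaries in $\M_m$ converge almost surely in $*$-distribution, as $m\to\infty$, to the canonical generators of the free group factor \cite{Voi91,HP00}.

\section{Proofs of main results}

\subsection{Products of two hyperfinite subfactors}

In the next statement, tensor factors are identified with their images in $E\otimes N\otimes\M_m$.

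\begin{prop}\label{prop-insertion}
Let $E=\M_K$, let $N$ be a tracial von Neumann algebra, let $F\subset\cU(E\otimes N)$ be finite and nonempty, and let $\ee>0$. There are $m\ge2$ and unitaries $u,v\in N\otimes\M_m$ with the following property. For all $x,y\in F$ there are a permutation matrix $s\in E\otimes\M_m$ and a projection $q\in\M_m$ with $\tr(q)<\ee$ such that
\begin{equation}\label{eq-insertion}
x(1-q)=(u^*s^*u)\,y\,(vsv^*)(1-q).
\end{equation}
In particular $\|x-(u^*s^*u)\,y\,(vsv^*)\|_2\le2\sqrt\ee$.
\end{prop}

\begin{proof}
Let $r=|F|$, choose $n\ge2$ with $\sqrt{2r/n}<\ee$, and put
\[
\Omega=F^n\times\{1,\ldots,n\},\qquad \M_m=E^{\otimes n}\otimes\B(\ell^2\Omega).
\]
Number the new copies of $E$ from $1$ to $n$, and give the original copy the number $0$. For $a\in F$ let $a^{(j)}$ be the unitary $a$ acting on the $j$-th copy of $E$ and on $N$. Thus $a=a^{(0)}$. For $t=(a_1,\ldots,a_n;k)\in\Omega$ set
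\[
u_t=a_1^{(1)}\cdots a_{k-1}^{(k-1)},\qquad v_t=a_{k+1}^{(k+1)}\cdots a_n^{(n)},
\]
and let $f_t$ be the permutation matrix which exchanges copies $0$ and $k$ of $\C^K$. Using the diagonal matrix units $e_{tt}$ of $\B(\ell^2\Omega)$, define
\[
u=\sum_{t\in\Omega}u_t\otimes e_{tt},\qquad
v=\sum_{t\in\Omega}v_t\otimes e_{tt},\qquad
f=\sum_{t\in\Omega}f_t\otimes e_{tt}.
\]
Then $u,v$ are unitaries in $N\otimes\M_m$, and $f=f^*$ is a permutation matrix in $E\otimes\M_m$.

For $b\in F^n$ write $Z(b)=b_1^{(1)}\cdots b_n^{(n)}$. For $x\in F$ define $\varphi_x:\Omega\to F^n$ by
\[
\varphi_x(a_1,\ldots,a_n;k)=(a_1,\ldots,a_{k-1},x,a_{k+1},\ldots,a_n).
\]
Neither $u_t$ nor $v_t$ involves copy $0$ or copy $k$, so both commute with $f_t$. Also $f_tx^{(0)}f_t=x^{(k)}$. Therefore
\begin{equation}\label{eq-word}
f\,uxv\,f=\sum_{t\in\Omega}Z(\varphi_x(t))\otimes e_{tt}\qquad(x\in F).
\end{equation}

Fix $x,y\in F$. If $\nu_x(b)$ denotes the number of occurrences of $x$ in $b\in F^n$, then $|\varphi_x^{-1}(b)|=r\nu_x(b)$. For each $b$, match as many points of $\varphi_x^{-1}(b)$ as possible with distinct points of $\varphi_y^{-1}(b)$, and extend these matchings to a permutation $\sigma$ of $\Omega$. The set $\Omega_0=\{t:\varphi_x(t)\ne\varphi_y(\sigma t)\}$ satisfies
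\[
\frac{|\Omega_0|}{|\Omega|}\le\frac rn\cdot\frac1{r^n}\sum_{b\in F^n}|\nu_x(b)-\nu_y(b)|\le\frac rn\sqrt{\frac{2n}r}<\ee.
\]
Here we used that, for uniformly distributed $b$, the difference $\nu_x(b)-\nu_y(b)$ is a sum of $n$ independent centered variables, each of variance at most $2/r$.

Let $P\delta_t=\delta_{\sigma t}$, $s=fPf$ and $q=\sum_{t\in\Omega_0}e_{tt}$. By \eqref{eq-word},
\[
f\,(uxv-s^*uyvs)\,f=\sum_{t\in\Omega_0}\big(Z(\varphi_x(t))-Z(\varphi_y(\sigma t))\big)\otimes e_{tt}.
\]
Since $q$ commutes with $f$, this gives $(uxv-s^*uyvs)(1-q)=0$. Since $q$ also commutes with $v$, multiplying by $u^*$ on the left and by $v^*$ on the right gives \eqref{eq-insertion}.
\end{proof}

The algebras in the statement given in the introduction are
\begin{equation}\label{eq-C}
C_0=u^*(E\otimes\M_m)u,\qquad C_1=v(E\otimes\M_m)v^*.
\end{equation}
Both contain $E$, because $u$ and $v$ commute with $E$.

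\begin{proof}[Proof of Theorem \ref{thm-B}]
Let $(x_j)_{j\ge1}$ be dense in $\cU(M)$. We construct strictly increasing sequences $(B_{0,n})_n$ and $(B_{1,n})_n$ of matrix subalgebras, of equal sizes at each stage, such that
\begin{equation}\label{eq-stage}
\dist\big(x_j,\ \cU(B_{0,n})\,\cU(B_{1,n})\big)<1/n\qquad(1\le j\le n).
\end{equation}
Start with $B_{0,0}=B_{1,0}=\C$. Given the algebras at stage $n-1$, put $E=B_{0,n-1}$ and choose $w\in\cU(M)$ with $B_{1,n-1}=w^*Ew$. Choose $\ee>0$ with $2\ee+2\sqrt\ee<1/n$.

Lemma \ref{lem-mcduff} gives $N$ and unitaries $y,y_1,\ldots,y_n\in E\otimes N$ within $\ee$ of $w^*,x_1w^*,\ldots,x_nw^*$, respectively. Apply Proposition \ref{prop-insertion} to $\{y,y_1,\ldots,y_n\}$, realize $\M_m$ inside $(E\otimes N)'\cap M$, and define $C_0,C_1\subset M$ by \eqref{eq-C}. Set
\[
B_{0,n}=C_0\supsetneq B_{0,n-1},\qquad B_{1,n}=w^*C_1w\supsetneq B_{1,n-1}.
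\]
For each $j\le n$ there are $c_0\in\cU(C_0)$ and $c_1\in\cU(C_1)$ with $\|y_j-c_0yc_1\|_2\le2\sqrt\ee$. Hence
\[
\|x_j-c_0(w^*c_1w)\|_2=\|x_jw^*-c_0w^*c_1\|_2\le2\ee+2\sqrt\ee,
\]
which proves \eqref{eq-stage}.

The algebras $R_i=(\bigcup_nB_{i,n})''$ are hyperfinite \twoone factors, and $\cU(R_0)\cU(R_1)$ is dense by \eqref{eq-stage}. Finally, a unitary of $M^\omega$ is represented by a sequence of unitaries of $M$. Approximating the $n$-th term within $1/n$ by an element of $\cU(R_0)\cU(R_1)$ gives the last assertion.
\end{proof}

\subsection{Bounded generation by abelian subalgebras}

Theorem \ref{thm-B} reduces bounded generation by finitely many abelian subalgebras to the case of $R$. We treat permutation matrices first, then arbitrary unitary matrices, and then $R$.

\begin{lem}\label{lem-perm}
For every $m$ there are $m'$ and abelian subalgebras $T_1,T_2\subset\M_m\otimes\M_{m'}$ with the following property. For every permutation matrix $s\in\M_m$ there is $s'\in\cU(\M_{m'})$ such that $s\otimes s'\in(\cU(T_1)\cU(T_2))^4$.
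\end{lem}

\begin{proof}
Let $G=\mathrm{GL}_{2m}(\Z/2\Z)$, written in $m\times m$ blocks. Let $G_1$ and $G_2$ be the abelian subgroups consisting of the matrices $\left(\begin{smallmatrix}1&0\\ *&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&*\\0&1\end{smallmatrix}\right)$, respectively. For an invertible block $g$ we have Whitehead's identity
\[
\begin{pmatrix}g&0\\0&g^{-1}\end{pmatrix}
=\begin{pmatrix}1&0\\g^{-1}-1&1\end{pmatrix}
\begin{pmatrix}1&1\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\g-1&1\end{pmatrix}
\begin{pmatrix}1&-g^{-1}\\0&1\end{pmatrix}.
\]
Embed the symmetric group $S_m$ in $G$ by $\rho(\sigma)=\diag(\sigma,\sigma)$. Every permutation is a product of two permutations of order at most two. The identity applies to each of them, so $\rho(S_m)\subset(G_1G_2)^4$.

Consider the two actions of $S_m$ on $\{1,\ldots,m\}\times G$ given by
\[
(i,g)\mapsto(\sigma i,\rho(\sigma)g),\qquad (i,g)\mapsto(i,\rho(\sigma)g).
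\]
They are free actions on the same finite set, so they are conjugate. Let $\lambda$ be the left regular representation of $G$ and let $m'=|G|$. We obtain a unitary $W\in\M_m\otimes\M_{m'}$ such that
\[
s_\sigma\otimes\lambda(\rho(\sigma))=W\big(1\otimes\lambda(\rho(\sigma))\big)W^*\qquad(\sigma\in S_m),
\]
where $s_\sigma\in\M_m$ is the matrix of $\sigma$. Take $T_i=W(1\otimes\lambda(G_i)'')W^*$.
\end{proof}

\begin{lem}\label{lem-matrix}
For every $K$ and $\ee>0$ there are $m$ and abelian subalgebras $C_1,\ldots,C_{16}$ of $\M_K\otimes\M_m$, at most four of them distinct, with the following property. For every $x\in\cU(\M_K)$ there is $z\in\cU(C_1)\cdots\cU(C_{16})$ such that
\[
\|x\otimes1-z\|_2<\ee\qquad\text{and}\qquad\|x-(\id\otimes\tr)(z)\|<\ee.
\]
\end{lem}

\begin{proof}
Choose $\delta>0$ with $\delta+2\sqrt\delta<\ee$. Let $F\ni1$ be a finite $\delta$-net of $\cU(\M_K)$ for the operator norm. Apply Proposition \ref{prop-insertion} with $E=\C$, $N=\M_K$ and tolerance $\delta$, obtaining $u,v\in\M_K\otimes\M_{m_0}$. Apply Lemma \ref{lem-perm} to $m_0$, and put $\M_m=\M_{m_0}\otimes\M_{m'}$. Let $C_1,\ldots,C_8$ be alternately $u^*T_2u$ and $u^*T_1u$. Let $C_9,\ldots,C_{16}$ be alternately $vT_1v^*$ and $vT_2v^*$.

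Given $x$, choose $x_0\in F$ with $\|x-x_0\|\le\delta$. Take $s,q$ as in \eqref{eq-insertion} for the pair $(x_0,1)$, and take $s'$ as in Lemma \ref{lem-perm}. Since $\M_{m'}$ commutes with $u$, $v$ and $s$, the factors $s'$ cancel in
\[
z:=u^*(s\otimes s')^*u\cdot v(s\otimes s')v^*=(u^*s^*u)(vsv^*).
\]
By construction $z\in\cU(C_1)\cdots\cU(C_{16})$. By \eqref{eq-insertion}, the difference $e=x_0\otimes1-z$ satisfies $e^*e\le4(1\otimes q)$. Thus $\|e\|_2\le2\sqrt\delta$. By the Kadison--Schwarz inequality we also have
\[
\|(\id\otimes\tr)(e)\|^2\le\|(\id\otimes\tr)(e^*e)\|\le4\delta.
\]
Both estimates follow.
\end{proof}

\begin{prop}\label{prop-R}
The factor $R$ is $22$-generated by six abelian subalgebras.
\end{prop}

\begin{proof}
Call subalgebras $(D,D')$ of a matrix algebra a \emph{Fourier pair} if the matrix algebra can be identified with $\B(\ell^2G)$, for a finite abelian group $G$, so that $D=\ell^\infty(G)$ and $D'$ is the span of the translations. Every matrix algebra has a Fourier pair, and tensor products of Fourier pairs are Fourier pairs. By the Fourier transform, $(D',D)$ is a Fourier pair whenever $(D,D')$ is.

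We construct increasing matrix algebras $E_n$, each with six abelian subalgebras, the first two of which form a Fourier pair. Start with any such data in $E_1=\M_2$. Suppose that $D_1,\ldots,D_6\subset E_n$ have been defined. Apply Lemma \ref{lem-matrix} to $E_n$ with $\ee=1/n$, and list the four algebras that it provides as $C^{(3)},\ldots,C^{(6)}\subset E_n\otimes\M_m$. Choose a Fourier pair $(\Delta_1,\Delta_2)$ in $\M_m$. Put $E_{n+1}=E_n\otimes E_n\otimes\M_m$, with $E_n$ embedded as the first factor, and define the new abelian subalgebras by
\begin{gather*}
\widetilde D_1=D_1\otimes D_2\otimes\Delta_1,\qquad
\widetilde D_2=D_2\otimes D_1\otimes\Delta_2,\\
\widetilde D_i=D_i\otimes C^{(i)}\qquad(3\le i\le6).
\end{gather*}
Then $D_i\subset\widetilde D_i$ for all $i$, and $(\widetilde D_1,\widetilde D_2)$ is a Fourier pair.

Identify $E_n$ with $\B(\ell^2G)$ using $(D_1,D_2)$. The permutations
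\[
\alpha:(g,h)\mapsto(g,g+h),\qquad\beta:(g,h)\mapsto(g-h,h)
\]
of $G\times G$ define unitaries $\alpha\in D_1\otimes D_2\subset\widetilde D_1$ and $\beta\in D_2\otimes D_1\subset\widetilde D_2$. The product $f=\alpha\beta\alpha$ is the permutation $(g,h)\mapsto(-h,g)$. Hence
\[
x\otimes1\otimes1=f^*(1\otimes x\otimes1)f\qquad(x\in E_n).
\]
If $x$ is unitary, then $1\otimes x\otimes1$ is within $1/n$ of a product of $16$ unitaries from $\widetilde D_3,\ldots,\widetilde D_6$. So every unitary of $E_n$ is within $1/n$ of a product of $3+16+3=22$ unitaries from the algebras $\widetilde D_i$.

The tracial inductive limit of the $E_n$ is $R$. The six increasing sequences of abelian subalgebras generate six abelian subalgebras of $R$. These $22$-generate $R$, since the groups $\cU(E_n)$ increase to a dense subgroup of $\cU(R)$.
\end{proof}

To pass from finitely many abelian subalgebras to two, we use the classical device of placing generators along the diagonal of a matrix. We have to check that it keeps word lengths bounded.

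\begin{lem}\label{lem-merge}
For all $j,\ell\ge1$ there is $L$ with the following property. If a tracial von Neumann algebra $N$ is $\ell$-generated by $k=2^j$ abelian subalgebras, then $\M_k(N)$ is $L$-generated by two abelian subalgebras.
\end{lem}

\begin{proof}
Let $A_1,\ldots,A_k$ be the given subalgebras. Let $A=A_1\oplus\cdots\oplus A_k$, placed on the diagonal, and let $B\subset\M_k$ be the algebra of scalar circulant matrices. Call a set of unitaries \emph{short} if it lies in the closure of the set of products of $L'$ elements of $\cU(A)\cup\cU(B)$, for some $L'$ depending only on $j$ and $\ell$. Products of short sets are short.

First, $\cU(\M_k)$ is short. Let $X$ be the union of the diagonal torus of $\cU(\M_k)$ and the torus $\cU(B)$. The group generated by $X$ is the connected Lie subgroup whose Lie algebra is generated by those of the two tori. The complexification of this Lie algebra contains the diagonal matrices and the matrix with all entries $1$. Decomposing the latter into weight vectors for the diagonal matrices, we see that it contains every matrix unit. Hence $\cU(\M_k)=\bigcup_nX^n$. By the Baire category theorem some $X^n$ has nonempty interior. By compactness, $\cU(\M_k)=X^{n'}$ for some $n'$ depending only on $k$.

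Second, the group $\cD=\cU(N)^k$ of diagonal unitaries is short. A diagonal matrix with one entry in some $\cU(A_i)$ and all other diagonal entries $1$ is conjugate, by a scalar permutation matrix, to an element of $\cU(A)$. Products of $k\ell$ such matrices are dense in $\cD$.

It remains to write every unitary of $\M_k(N)$ as a product of boundedly many elements of $\cU(\M_k)\cup\cD$. Let $Q$ be a tracial von Neumann algebra and let $w\in\cU(\M_2(Q))$ have first column $(a,b)^T$. Since $Q$ is finite and $|a|^2+|b|^2=1$, we can write $a=v_1\cos h$ and $b=v_2\sin h$, where $h=\arccos|a|$ and $v_1,v_2\in\cU(Q)$. With $H=2^{-1/2}\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)$, the unitary
\[
w_0=\diag(v_1,-iv_2)\,H\diag(e^{ih},e^{-ih})H
\]
has the same first column as $w$. Hence $w=w_0\diag(1,v_3)$ for some $v_3\in\cU(Q)$. Thus $w$ is a product of two scalar unitaries and three unitaries that are diagonal over $Q$. Taking $Q=\M_{2^{j-1}}(N)$ and arguing by induction on $j$ gives the required bound.
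\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-A}]
By Lemma \ref{lem-mcduff} we have $M=\M_{16}(N)$ with $N$ McDuff. By Theorem \ref{thm-B} and Proposition \ref{prop-R}, the factor $N$ is $44$-generated by twelve abelian subalgebras. Adding four copies of $\C$ and applying Lemma \ref{lem-merge}, we find that $M$ is $L$-generated by two abelian subalgebras, with $L$ universal. Enlarge them to masas $A,B$. Then $(\cU(A)\cU(B))^L$ is dense in $\cU(M)$.

Let $x\in\cU(M^\omega)$ be represented by unitaries $x_n$. Choose $a_{i,n}\in\cU(A)$ and $b_{i,n}\in\cU(B)$ with
\[
\|x_n-a_{1,n}b_{1,n}\cdots a_{L,n}b_{L,n}\|_2<1/n.
\]
Then $x=a_1b_1\cdots a_Lb_L$, where $a_i=(a_{i,n})_n\in A^\omega$ and $b_i=(b_{i,n})_n\in B^\omega$.
\end{proof}

The conclusion does not force $M$ to have central sequences. We show this by an inductive amalgamation which keeps a property (T) subfactor irreducible, as in \cite{CIKE23}.

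\begin{prop}\label{prop-full}
Every separable tracial von Neumann algebra $N$ embeds in a separable \twoone factor without property Gamma which is $\ell$-generated by two abelian subalgebras, for some $\ell$. The ultrapowers of this factor are generated by two abelian subalgebras.
\end{prop}

\begin{proof}
Let $T=L(\mathrm{SL}_3(\Z))$. We use the following known fact about tracial amalgamated free products:
\begin{equation}\label{eq-IPP}
T\subset P_1\text{ and $P$ has the Haagerup property}\ \Longrightarrow\ T'\cap(P_1*_PP_2)\subset P_1.
\end{equation}
Indeed, no corner of the property (T) factor $T$ embeds in a corner of $P$ \cite{CJ85,Jol02}, and under this hypothesis the inclusion is \cite[Theorem 1.1]{IPP08}. We also use that the Haagerup property passes to free products and tensor products \cite{Boc93,Jol02}.

We construct increasing separable tracial algebras $M_n\supset T$ with $T'\cap M_n=\C$, together with increasing subfactors $Q_n,\widetilde Q_n\subset M_n$ having the Haagerup property. Put $M_0=T*N$ and $Q_0=\widetilde Q_0=\C$. Given stage $n$, let $(x_j)_j$ be dense in $\cU(M_n)$, and let $(g_j)_j$ be the canonical generators of $L(\F_\infty)$. Inside $M_n*L(\F_\infty)$ put
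\[
P=W^*(Q_n,\ g_j:j\in\N),\qquad \widetilde P=W^*(\widetilde Q_n,\ g_j^*x_j:j\in\N).
\]
The elements $g_j^*x_j$ again form a free family of Haar unitaries which is free from $M_n$. Hence $P\cong Q_n*L(\F_\infty)$ and $\widetilde P\cong\widetilde Q_n*L(\F_\infty)$ are \twoone factors with the Haagerup property. Define $Q_{n+1}=P\ot R$, $\widetilde Q_{n+1}=\widetilde P\ot R$ and
\[
M_{n+1}=\big((M_n*L(\F_\infty))*_PQ_{n+1}\big)*_{\widetilde P}\widetilde Q_{n+1}.
\]
Three applications of \eqref{eq-IPP} give $T'\cap M_{n+1}=\C$.

Let $M,Q,\widetilde Q$ be the tracial inductive limits. Taking conditional expectations onto the $M_n$ shows that $T'\cap M=\C$. Property (T) then gives $T'\cap M^\omega=(T'\cap M)^\omega=\C$. So $M$ is a \twoone factor without property Gamma, and the same is true of $\M_{32}(M)$.

For every $n$, the factor $Q$ contains a copy of $R$ commuting with $Q_n$. Thus $Q$ has noncommuting central sequences and is McDuff \cite{McD70}. So is $\widetilde Q$. The identities $x_j=g_j(g_j^*x_j)$ show that $\cU(Q)\cU(\widetilde Q)$ is dense in $\cU(M)$. By Theorem \ref{thm-B} and Proposition \ref{prop-R}, $M$ is therefore $88$-generated by $24$ abelian subalgebras. Lemma \ref{lem-merge} shows that $\M_{32}(M)$ is as required. The passage to ultrapowers is the same as in the proof of Theorem \ref{thm-A}.
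\end{proof}

\subsection{Bounded operators and the Calkin algebra}

On an infinite dimensional Hilbert space, the operator norm estimate of Lemma \ref{lem-matrix} can be made exact by summing a geometric series.

\begin{thm}\label{thm-BH}
There are two masas which generate $\B(\ell^2)$ as an algebra. Their images are two masas which generate the Calkin algebra as an algebra.
\end{thm}

\begin{proof}
Let $H=\ell^2\N$ and $\ee=1/8$. All estimates in this proof are in operator norm. Call an operator on $H$ \emph{block diagonal} if it is so for some partition of $\N$ into finite sets.

\emph{Step 1.} We find abelian von Neumann algebras $\cD_1,\ldots,\cD_{18}$ on separable infinite dimensional Hilbert spaces, and contractions $V_0,\ldots,V_{18}$ between the appropriate spaces, such that every block diagonal unitary is within $\ee$ of an element of
\[
Y=V_0\,\cU(\cD_1)\,V_1\,\cU(\cD_2)\cdots\cU(\cD_{18})\,V_{18}\subset\B(H).
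\]

Enumerate the nonempty finite subsets of $\N$ as $(I_n)_{n\in\Z}$. Apply Lemma \ref{lem-matrix} to each $\B(\ell^2I_n)$, obtaining $m_n$ and $C_{1,n},\ldots,C_{16,n}$. Put
\[
\mathcal L=\bigoplus_{n\in\Z}\ell^2I_n\otimes\C^{m_n}\otimes\C^{m_n},\qquad
\cD_{i+1}=\prod_{n\in\Z}(C_{i,n}\otimes1)\subset\B(\mathcal L)
\]
for $1\le i\le16$. Put $\cD_1=\cD_{18}=\ell^\infty(\N)\ot L(\Z)$, acting on $H\otimes\ell^2\Z$.

Let $\psi_n=m_n^{-1/2}\sum_{i=1}^{m_n}\delta_i\otimes\delta_i$. This unit vector implements $\tr$ on $\M_{m_n}\otimes1$. Define $\iota:H\to H\otimes\ell^2\Z$ and $W:H\otimes\ell^2\Z\to\mathcal L$ by
\[
\iota\xi=\xi\otimes\delta_0,\qquad W(\xi\otimes\delta_n)=(\xi|_{I_n})\otimes\psi_n.
\]
Take $V_0=\iota^*$, $V_1=W^*$, $V_2=\cdots=V_{16}=1$, $V_{17}=W$ and $V_{18}=\iota$.

Let $x=\bigoplus_{n\in J}x_n$ be a unitary that is block diagonal for the partition $(I_n)_{n\in J}$. For $j\in\N$ let $n(j)\in J$ be determined by $j\in I_{n(j)}$. The formula $d(\delta_j\otimes\delta_n)=\delta_j\otimes\delta_{n+n(j)}$ defines a unitary $d\in\cD_{18}$. For $n\in J$ and $\xi\in\ell^2I_n$, the vector $Wd\iota\xi$ equals $\xi\otimes\psi_n$ in the $n$-th summand of $\mathcal L$.

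For $n\in J$ let $z_n$ be given by Lemma \ref{lem-matrix} for $x_n$, and put $z_n=1$ otherwise. Then $z=\bigoplus_n(z_n\otimes1)$ lies in $\cU(\cD_2)\cdots\cU(\cD_{17})$. Hence $Y$ contains
\[
\iota^*d^*W^*zWd\iota=\bigoplus_{n\in J}(\id\otimes\tr)(z_n),
\]
which is within $\ee$ of $x$.

\emph{Step 2.} Every contraction $x\in\B(H)$ is within $1/2$ of $\frac12(y_1+\cdots+y_6)$ for some $y_1,\ldots,y_6\in Y$.

Inductively choose a partition of $\N$ into consecutive finite intervals, with projections $e_1,e_2,\ldots$, such that $e_{>i+1}=\sum_{j>i+1}e_j$ satisfies
\[
\|e_{>i+1}xe_i\|+\|e_ixe_{>i+1}\|<2^{-i}\ee\qquad(i\ge1).
\]
Then $x$ is within $\ee$ of $\sum_{|i-j|\le1}e_ixe_j$. With $e_0=0$, this last operator equals
\[
\sum_{i\ge1}(e_{2i-1}+e_{2i})x(e_{2i-1}+e_{2i})
+\sum_{i\ge0}(e_{2i}+e_{2i+1})x(e_{2i}+e_{2i+1})
-\sum_{i\ge1}e_ixe_i.
\]
It is thus a sum of three block diagonal contractions. Each of these is an average of two block diagonal unitaries. By Step 1, the total error is at most $4\ee=1/2$.

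\emph{Step 3.} Apply Step 2 to $x$, then to twice the remainder, and so on. This gives $x=\sum_{l\ge1}c_ly_l$ with $y_l\in Y$, where $(c_l)_l$ is the fixed summable sequence in which each of $2^{-1},2^{-2},\ldots$ is repeated six times. Write $y_l=V_0d_{1,l}V_1\cdots d_{18,l}V_{18}$, and put
\[
\widetilde d_i=\sum_ld_{i,l}\otimes e_{ll}\in\cD_i\ot\ell^\infty(\N).
\]
Define bounded operators, independent of $x$, by
\[
\widetilde V_0(\eta\otimes\delta_l)=\sqrt{c_l}\,V_0\eta,\qquad
\widetilde V_{18}\xi=\sum_l\sqrt{c_l}\,V_{18}\xi\otimes\delta_l,
\]
and $\widetilde V_i=V_i\otimes1$ for $0<i<18$. Then
\[
x=\widetilde V_0\widetilde d_1\widetilde V_1\cdots\widetilde d_{18}\widetilde V_{18}.
\]

Identify all the intermediate Hilbert spaces with $H$. The real and imaginary parts of each $\widetilde V_i$ lie in abelian von Neumann algebras. So $\B(H)$ is generated as an algebra by finitely many abelian von Neumann algebras $A_1,\ldots,A_k$.

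In $\M_k(\B(H))\cong\B(H)$, consider the diagonal algebra $A_1\oplus\cdots\oplus A_k$ and the scalar circulant matrices. The algebra that they generate contains all scalar matrix units and each $e_{ii}\otimes A_i$, so it is everything. Enlarging these two algebras to masas proves the first assertion. The second follows because the image of a masa of $\B(H)$ is a masa of the Calkin algebra \cite{JP72}.
\end{proof}

\subsection{Ultraproducts that need uncountably many abelian subalgebras}\label{sec-negative}

Let $c$ be the constant in \eqref{eq-ball}.

\begin{lem}\label{lem-count}
For every $d$ there are $k(d)$, $C(d)$ and $m(d)$ with the following property. Let $m\ge m(d)$, and let $U_1,\ldots,U_r$ be independent Haar distributed unitaries in $\M_m$. Then:
\begin{enumerate}
\item for each $d$-tuple $\bp$ of $k(d)$-partitions in $\M_m$, the probability that $\dist(U_1,S(\bp))<1/3$ is at most $e^{-cm^2/2}$;
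\item the probability that there is such a tuple $\bp$ with $\dist(U_j,S(\bp))<1/3$ for all $j\le r$ is at most $e^{(C(d)-rc/2)m^2}$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\delta=1/(20d^2)$, and choose $k=k(d)$ with $4d^2k^{-1}\log(3/\delta)<c/4$. A subset of the unit ball of a real normed space of dimension $D$ contains a $\gamma$-net of size at most $(3/\gamma)^D$, for $0<\gamma<1$. Hence the set of $d$-tuples of $k$-partitions in $\M_m$ contains a $\delta/k$-net $\mathcal N$, for the maximum of the $2$-norms of the coordinates, with
\[
|\mathcal N|\le(3k/\delta)^{2dkm^2}=:e^{C(d)m^2}.
\]

Let $\bq\in\mathcal N$. The commutant of each partition $(q_s)_s$ in $\bq$ has real dimension $2m^2\sum_s\tr(q_s)^2\le4m^2/k$. Choose a $\delta$-net in the set of its contractions, of size at most $(3/\delta)^{4m^2/k}$. Let $Z(\bq)$ consist of the expressions \eqref{eq-S} in which every $y_{ij}$ belongs to one of these $d$ nets. For $m$ large in terms of $d$,
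\[
|Z(\bq)|\le\big(d\,(3/\delta)^{4m^2/k}\big)^{d^2}\le e^{cm^2/2}.
\]
By \eqref{eq-ball}, the event $\dist(U_1,Z(\bq))<1/2$ has probability at most $e^{-cm^2/2}$.

Suppose that $\bp$ is within $\delta/k$ of $\bq$. If a contraction $y$ commutes with a partition $(p_s)_s$ in $\bp$, and $(q_s)_s$ is the corresponding partition in $\bq$, then
\[
\Big\|y-\sum_sq_syq_s\Big\|_2\le\sum_s\|p_syp_s-q_syq_s\|_2\le2\delta.
\]
So every element of $S(\bp)$ is within $3d^2\delta<1/6$ of $Z(\bq)$. This proves (1). Independence and a union bound over $\bq\in\mathcal N$ give (2).
\end{proof}

\begin{lem}\label{lem-free}
Let $\bp$ be a $d$-tuple of $k(d)$-partitions in $L(\F_\infty)$. Only finitely many of the canonical generators $g_j$ satisfy $\dist(g_j,S(\bp))\le1/4$.
\end{lem}

\begin{proof}
Suppose otherwise, and fix $r>2C(d)/c$. After relabeling, $g_1,\ldots,g_r$ all satisfy the inequality. Take independent Haar distributed unitaries $U_j^{(m)}\in\M_m$, for $j,m\in\N$. Almost surely, $g_j\mapsto(U_j^{(m)})_m$ extends to a trace preserving embedding $\Theta:L(\F_\infty)\to\prod_\omega\M_m$. By the Borel--Cantelli lemma, almost surely the event in Lemma \ref{lem-count}(2) occurs for only finitely many $m$. Fix an outcome with both properties. Lemma \ref{lem-lift}, applied to $\Theta(\bp)$, shows that this event occurs for $\omega$-almost all $m$. This is a contradiction.
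\end{proof}

\begin{thm}\label{thm-negative}
Let $\cM=\prod_\omega M_n$, where either $M_n=L(\F_\infty)$ for all $n$, or $M_n=\M_{m_n}$ with $m_n\to\infty$. Then $\cM$ is not generated as a von Neumann algebra by countably many abelian subalgebras.
\end{thm}

\begin{proof}
Let $A_1,A_2,\ldots$ be abelian subalgebras of $\cM$. Enlarging them, we may assume that they are masas. They are then diffuse, since $\cM$ is a \twoone factor. For each $d$, let $\bp^d$ be a $d$-tuple whose $i$-th member is a partition in $A_i$ into $k(d)$ projections of equal trace.

Every element of the $*$-algebra generated by the $A_i$ is a finite sum of finite products of contractions from $\bigcup_iA_i$. Padding with factors $1$ and summands $0$, we see that it belongs to $S(\bp^d)$ for all large $d$. It therefore suffices to find $x\in\cM$ at distance at least $1/4$ from every $S(\bp^d)$.

Choose lifts $\bp^d_n$ as in Lemma \ref{lem-lift}. Let $J_n$ be the set of those $d\le n$ for which $\bp_n^d$ consists of $k(d)$-partitions. In the matrix case, require in addition that $m_n\ge m(d)$ and $e^{-cm_n^2/2}<2^{-d}$. Every $d$ belongs to $J_n$ for $\omega$-almost all $n$.

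For each $n$ there is $x_n\in\cU(M_n)$ with
\[
\dist(x_n,S(\bp_n^d))>1/4\qquad(d\in J_n).
\]
In the matrix case this follows from Lemma \ref{lem-count}(1), since $\sum_{d\in J_n}2^{-d}<1$. In the free group case it follows from Lemma \ref{lem-free}. By Lemma \ref{lem-lift}, the unitary $x=(x_n)_n$ has the required property.
\end{proof}

\begin{remark}
Since $L$ is universal, the proof of Theorem \ref{thm-A} also shows that every ultraproduct $\prod_\omega M_n$ of separable McDuff factors is generated by two abelian subalgebras, with the same bound on word length. We do not know whether $M^\omega$ is generated by two abelian subalgebras for every separable factor $M$ with property Gamma. The proof of Proposition \ref{prop-insertion} uses the permutation matrices of $\M_m$ as well as its diagonal, so abelian central sequences are not enough for our argument.
\end{remark}

\end{document}
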